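\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,latexsym,amssymb}

\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\edim}{edim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=16pt

\title[Inseparable extensions and the $a$-invariant]
{\bf Inseparable extensions and the $a$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13D45; Secondary 13A02, 13A35, 13B21, 13H10, 13H15.}

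\begin{abstract}
Let $A\subset B$ be a finite homogeneous extension of $d$-dimensional graded
domains over a perfect field of characteristic $p$, where $A$ is standard graded
and regular in codimension one. We prove that $a(A)+d-1\le q\,(a(B)+d-1)$, where
$q$ is the least power of $p$ for which the $q$th powers in $B$ are separable
over the quotient field of $A$. We refine this to a bound that is sharp for every
dimension, every $q$, and every inseparable degree, and we extend it to arbitrary
fields and gradings. We also show that the descent of minimal multiplicity, proved
by Kustin, Polini, and Ulrich for graded rings, fails for normal local rings in
every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In this note we determine how far the $a$-invariant can drop in an integral
extension of graded domains. By a positively graded algebra over a field $k$ we
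mean a Noetherian graded ring $A=\oplus_{i\ge 0}A_i$ with $A_0=k$. If $d$ is its
dimension and $\m$ its homogeneous maximal ideal, then the canonical module
$\omega_A$ is the graded $k$-dual of $H^d_\m(A)$, and the {\it $a$-invariant}
$a(A)$ is the largest $i$ with $[H^d_\m(A)]_i\ne 0$. Standard graded algebras
satisfy $a(A)+d\le \reg A$, and equality holds for the Cohen-Macaulay ones.

Let $A\subset B$ be a homogeneous integral extension of positively graded domains,
with quotient fields $K\subset L$, and assume that $A$ is regular in codimension
one. Kustin, Polini, and Ulrich \cite{KPU} compared the two $a$-invariants when $k$
is perfect. If $K\subset L$ is separable, they obtain $a(A)\le a(B)$. In
characteristic $p>0$, let $E$ be the separable closure of $K$ in $L$ and let
$\nu=[L:E]$ be the inseparable degree. With the integer parts cleared, the remaining
two estimates of \cite[Theorem 1.1]{KPU} read
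\begin{align}
a(A)+1&\le \nu\,(a(B)+1) &&\text{if $d=2$ and $A$ is standard graded,}\label{old2}\\
a(A)+d-1&\le \nu\,(\reg B-1) &&\text{if $A$ and $B$ are standard graded.}\label{old3}
\end{align}
The first is shown there to be sharp. The second does not bound $a(A)$ in terms of
$a(B)$.

The separable inequality has since been studied for rings of invariants by Goel,
Jeffries, and Singh \cite{GJS} and by Hashimoto \cite{Has}, who decide when it is an
equality. On the geometric side, Ekedahl \cite{Ek} and Grabowski \cite{Gr} express
the change of the canonical divisor under a purely inseparable morphism in terms of
foliations. We know of no earlier improvement of \eqref{old3}.

It turns out that the correct factor is not $\nu$, but the least power $q$ of $p$
with $L^q\subset E$. We call $q$ the {\it inseparable exponent}. If $k$ is perfect
and $A$ is standard graded, then $q\le \nu\le q^{d-1}$. Our main result in this
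setting is the following.

\begin{Theorem}\label{main}
Let $k$ be a perfect field of characteristic $p>0$ and let $A\subset B$ be a
homogeneous integral extension of positively graded $k$-domains of dimension $d$,
with inseparable exponent $q>1$ and inseparable degree $\nu$. Suppose that $A$ is
standard graded and regular in codimension one. Write $q^d/\nu=q^sr$ with $s$ an
integer and $1\le r<q$.
\begin{enumerate}
\item One has $\ a(A)+d-1\le q\,(a(B)+d-1)$.
\item More precisely, $\ a(A)+s\le q\,(a(B)+s)+r-1$.
\item Let $k$ be algebraically closed. For all $d$, all powers $q,\nu$ of $p$ with
$1<q\le\nu\le q^{d-1}$, and every prescribed value $a(B)>-s$, equality holds in
{\rm (2)} for some extension of normal domains with these invariants. If $r=1$, both
rings can be chosen standard graded and Cohen-Macaulay.
\end{enumerate}
\end{Theorem}

Item (1) contains both \eqref{old2} and \eqref{old3}. It replaces $\reg B$ by
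$a(B)+d$, it replaces $\nu$ by a number that can be as small as $\nu^{1/(d-1)}$, and
it does not require $B$ to be standard graded. For $\nu=q$ items (1) and (2) coincide,
so (1) is sharp in every dimension $d\ge 2$. At the other end, for $\nu=q^{d-1}$,
item (2) says that $\lfloor a(A)/q\rfloor\le a(B)$. In Theorem~\ref{general} we prove
a form of (1) and (2) for arbitrary fields and arbitrary positive gradings.

As in the proof of \cite[Theorem 3.1]{KPU}, we adjoin the Frobenius power $B^q$ to
the smaller ring, which produces a separable extension. In dimension two one can
then pass to a Veronese subring that is birational to $B^q$. This is not available in
general, and \cite{KPU} proceeds by hyperplane sections, which is where the regularity
enters. Instead, we view an element of $\omega_A$ as a linear map
$A[B^q]\to\omega_{B^q}$ and evaluate it on a field basis consisting of monomials of
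small degree. The examples for (3) come from hypersurfaces in a product of two
projective spaces.

The motivation for \cite{KPU} was to show that minimal multiplicity passes from $B$
to $A$ when both are standard graded and $A$ is normal and Cohen-Macaulay. The
introduction of that paper raises the problem of extending this to local rings. We
show that there is no such extension. For every prime $p$ we construct a finite
extension $(A,\m)\subset(B,\n)$ of degree $p$ between two dimensional normal local
domains of characteristic $p$, such that $\m B$ is a reduction of $\n$ and $B$ has
minimal multiplicity, whereas $A$ does not (Theorem~\ref{local}). In the graded case,
on the other hand, the Cohen-Macaulay assumption on $A$ is superfluous over an
algebraically closed field (Corollary~\ref{minmult}).

\bigskip

\section{The Separable Case}

This section collects the known facts on which the later arguments rest. The field
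$k$ is arbitrary.

If $D\to C$ is a finite homogeneous map of positively graded $k$-algebras of the same
dimension, then
\begin{equation}\label{dual}
\omega_C\cong\Hom_D(C,\omega_D)
\end{equation}
as graded modules; see \cite{GW}. In particular $\omega_C\hookrightarrow\omega_D$ when
the map is surjective. The canonical module of a domain is torsionfree.

The next statement is \cite[Theorem 2.2]{KPU} for integral extensions. We recall the
trace argument indicated in \cite[Remark 2.4]{KPU}, see also
\cite[Proposition 4.1]{GJS}, since it does not require $k$ to be perfect.

\begin{Proposition}\label{sep}
Let $A\subset C$ be a homogeneous integral extension of positively graded
$k$-domains. If $A$ is regular in codimension one and $\Quot(A)\subset\Quot(C)$ is
separable, then there is a homogeneous embedding $\omega_A\hookrightarrow\omega_C$.
In particular $a(A)\le a(C)$.
\end{Proposition}

\begin{proof}
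Let $d=\dim A$ and let $\overline A$ be the integral closure of $A$. The field trace
restricts to a homogeneous $A$-linear map $C\to\overline A$, which is nonzero by
separability. Its cokernel has dimension less than $d$, so
$H^d_\m(C)\to H^d_\m(\overline A)$ is surjective. The support of $\overline A/A$ has
codimension at least two, hence $H^d_\m(\overline A)\cong H^d_\m(A)$. Now take graded
$k$-duals.
\end{proof}

\bigskip

\section{The Inseparable Case}

In this section we prove the upper bounds. Throughout, $k$ is any field of
characteristic $p>0$ and $A\subset B$ is a homogeneous integral extension of
positively graded $k$-domains of dimension $d$. We keep the notation $K\subset
E\subset L$, $q$, $\nu$ of the introduction, we assume that $q>1$, and we set
\[
F=kL^q\subset E \qquad\text{and}\qquad \delta=\dim_L\Omega_{L/k}\, .
\]
One has $\delta=d$ if $L$ is separably generated over $k$, for instance if $k$ is
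perfect. The ring $B^q=\{b^q\mid b\in B\}$ is a positively graded $k^q$-algebra with
the grading inherited from $B$. The Frobenius map identifies it with $B$ and
multiplies degrees by $q$. Thus $a(B^q)=q\,a(B)$.

\begin{Proposition}\label{embed}
Assume that $A$ is regular in codimension one. If $y_1,\dots,y_N$ are nonzero
homogeneous elements of $A$ that span $E$ as a vector space over $F$, then there is a
homogeneous $k$-linear embedding
\[
\omega_A\hookrightarrow\bigoplus_{i=1}^N\,(k\otimes_{k^q}\omega_{B^q})(\deg y_i)\, .
\]
In particular, $a(A)\le q\,a(B)+\max_i\deg y_i$.
\end{Proposition}

\begin{proof}
Consider the graded subalgebras $D=k[B^q]\subset C=A[B^q]$ of $B$. The ring $B$, and
hence $C$, is finite over $D$, and $\Quot(D)=F$. The extension $KL^q\subset E$ is both
separable and purely inseparable, so $\Quot(C)=E$. Proposition~\ref{sep} and
\eqref{dual} give
\[
\omega_A\hookrightarrow\omega_C\cong\Hom_D(C,\omega_D)\, .
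\]
Since $F\otimes_DC=E$, the $D$-module $C/\sum Dy_i$ is torsion. As $\omega_D$ is
torsionfree, the homogeneous map
\[
\Hom_D(C,\omega_D)\longrightarrow\bigoplus_{i=1}^N\omega_D(\deg y_i),\qquad
\varphi\mapsto(\varphi(y_1),\dots,\varphi(y_N)),
\]
is injective. Finally, $D$ is a homomorphic image of $k\otimes_{k^q}B^q$ and both
rings have dimension $d$. Therefore
$\omega_D\hookrightarrow k\otimes_{k^q}\omega_{B^q}$. The last module has initial
degree $-q\,a(B)$, which gives the inequality.
\end{proof}

We now look for a spanning set of small degree.

\begin{Lemma}\label{basis}
One has $\nu\ge q$ and $[E:F]\le q^\delta/\nu$. Write $q^\delta/\nu=q^sr$ with
$s$ an integer and $1\le r<q$. Let $x_1,\dots,x_n$ be homogeneous elements of $A$, of
degrees $w_1\ge\dots\ge w_n>0$, such that $K$ is separable algebraic over
$k(x_1,\dots,x_n)$, and set $w_i=0$ for $i>n$. Then $E$ has an $F$-basis consisting of
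monomials in the $x_i$ of degree at most
\[
(q-1)(w_1+\dots+w_s)+(r-1)\,w_{s+1}\, .
\]
\end{Lemma}

\begin{proof}
By the minimality of $q$, some element of $L$ has degree $q$ over $E$. Hence
$\nu\ge q$. Let $z_1,\dots,z_\delta$ be a $p$-basis of $L$ over $k$. Iterating the
equality $L=kL^p(z_1,\dots,z_\delta)$ gives $L=F(z_1,\dots,z_\delta)$. As $z_i^q\in F$
we obtain $[L:F]\le q^\delta$, and so $[E:F]\le q^\delta/\nu$.

The extension $F(x_1,\dots,x_n)\subset E$ is separable and purely inseparable, hence
trivial. Set
\[
q_i=[F(x_1,\dots,x_i):F(x_1,\dots,x_{i-1})]\, .
\]
The monomials $x_1^{j_1}\cdots x_n^{j_n}$ with $0\le j_i<q_i$ form an $F$-basis of
$E$, and their degrees are at most $\sum(q_i-1)w_i$. Each $q_i$ is a power of $p$, one
has $q_i\le q$ because $x_i^q\in F$, and $\prod q_i\le q^sr$.

We claim that these numerical conditions imply
\begin{equation}\label{convex}
\sum(q_i-1)\le s(q-1)+r-1\, .
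\end{equation}
After appending entries equal to $p$ we may suppose that $\prod q_i=q^sr$. If
$1<q_i\le q_j<q$ for two distinct indices, replace $q_i,q_j$ by $q_i/p,\,pq_j$. This
preserves the conditions and strictly increases the sum. The process ends with a
sequence in which at most one entry differs from both $1$ and $q$, and for such a
sequence \eqref{convex} is an equality. This proves the claim.

The $w_i$ are nonincreasing. Thus, subject to \eqref{convex} and $0\le q_i-1\le q-1$,
the sum $\sum(q_i-1)w_i$ is largest when the first $s$ coefficients are $q-1$ and the
next one is $r-1$.
\end{proof}

\begin{Theorem}\label{general}
Assume that $A$ is regular in codimension one, and let $s$, $r$, and the $w_i$ be as
in Lemma~\ref{basis}; for instance, $w_1\ge w_2\ge\cdots$ can be the degrees of
homogeneous generators of the $k$-algebra $A$. Then
\[
a(A)\le q\,a(B)+(q-1)(w_1+\dots+w_s)+(r-1)\,w_{s+1}\, .
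\]
In particular, with $w=w_1+\dots+w_{\delta-1}$,
\[
a(A)+w\le q\,(a(B)+w)\, .
\]
\end{Theorem}

\begin{proof}
The first inequality follows from Proposition~\ref{embed} and Lemma~\ref{basis}. Since
$\nu\ge q$, either $s\le\delta-2$, or else $s=\delta-1$ and $r=1$. In both cases the
first inequality implies the second.
\end{proof}

If $k$ is perfect and $A$ is standard graded, then $\delta=d$ and we may take for the
$x_i$ a basis of $A_1$. This proves parts (1) and (2) of Theorem~\ref{main}. In this
situation a nonzero linear form of $A$ has degree $q$ over $F=L^q$, because $B^q$ is
concentrated in degrees divisible by $q$. Thus $q\le[E:F]\le q^d/\nu$, and we obtain
the restriction mentioned in the introduction,
\begin{equation}\label{range}
q\le\nu\le q^{d-1}\, .
\end{equation}

\begin{Corollary}\label{regularity}
In the setting of Theorem~\ref{main}, if $A$ is Cohen-Macaulay and $B$ is standard
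graded, then $\reg A-1\le q\,(\reg B-1)$.
\end{Corollary}

\begin{proof}
Use Theorem~\ref{main}(1), $\reg A=a(A)+d$, and $a(B)+d\le\reg B$.
\end{proof}

\begin{Remark}
Over an imperfect field one cannot replace $\delta$ by $d$, as the familiar example of
a regular, geometrically nonreduced curve shows. Let $k={\mathbb F}_p(\alpha,\beta)$
with $\alpha,\beta$ indeterminates, and let
$A=k[x,y,z]/(x^p+\alpha y^p+\beta z^p)$. Differentiating with respect to $\alpha$ and
$\beta$ one sees that $A$ is regular away from $\m$. The ring $A$ embeds into
$B=k\oplus(y,z)k^{1/p}[y,z]$. Here $d=2$, $\delta=4$, $q=\nu=p$, $a(A)=p-3$, and
$a(B)=-2$. Thus $a(A)+3=q\,(a(B)+3)$, whereas $a(A)+1>q\,(a(B)+1)$.
\end{Remark}

\bigskip

\section{The Extremal Case}

In this section we prove Theorem~\ref{main}(3). The field $k$ is algebraically closed
of characteristic $p>0$, and $q>1$ is a power of $p$.

For $u\ge3$ and $v\ge2$ consider $Z=\PP^{u-1}\times\PP^{v-1}$, of dimension
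$d=u+v-2$, with coordinates $t=t_1,\dots,t_u$ and $x=x_1,\dots,x_v$. By the K\"unneth
formula, for $0<i<d$ one has $H^i(Z,\cO(a,b))\ne0$ exactly when
\begin{equation}\label{kunneth}
i=u-1,\ \ a\le-u,\ \ b\ge0\qquad\text{or}\qquad i=v-1,\ \ a\ge0,\ \ b\le-v\, .
\end{equation}
Moreover $H^d(Z,\cO(a,b))\ne0$ exactly when $a\le-u$ and $b\le-v$. The computation in
the next lemma is that of Kurano, Sato, Singh, and Watanabe
\cite[Theorem 3.1]{KSSW}.

\begin{Lemma}\label{diagonal}
Let $W\subset Z$ be a prime divisor of bidegree $(\alpha,\beta)$ with
$\alpha,\beta>0$, and let $R$ be its homogeneous coordinate ring in the embedding of
$Z$ given by $\cO(\gamma,1)$, where $\gamma>0$. If
$\lfloor(\alpha-u)/\gamma\rfloor=\beta-1$, then $R$ is Cohen-Macaulay of dimension $d$
and $a(R)=\beta-v$.
\end{Lemma}

\begin{proof}
The sheaves $\cO(\gamma n,n)$ have no cohomology in degrees $0<i<d$. Hence, for
arbitrary $\alpha$ and $\beta$,
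\begin{equation}\label{lc}
\begin{split}
[H^i_\m(R)]_n&\cong H^i(Z,\cO(\gamma n-\alpha,n-\beta))\qquad\text{for }0<i<d,\\
[H^d_\m(R)]_n&\cong\ker\big(H^d(Z,\cO(\gamma n-\alpha,n-\beta))\to
H^d(Z,\cO(\gamma n,n))\big).
\end{split}
\end{equation}
By hypothesis, $\gamma n-\alpha\le-u$ if and only if $n-\beta<0$. This excludes both
cases of \eqref{kunneth}, so $R$ is Cohen-Macaulay. It also shows that the source of
the last map is nonzero if and only if $n\le\beta-v$. For $n=\beta-v$ the target
vanishes.
\end{proof}

Our divisors will be normal by a dimension count. For a point $z\in Z$ and a
bihomogeneous form $f$, dehomogenize in a standard chart containing $z$, and let
$j_z(f)\in k^u$ consist of the value of $f$ at $z$ and of its $u-1$ partial
derivatives along the first factor of $Z$. The set $\Sigma(f)=\{z\mid j_z(f)=0\}$ is
closed and contains the singular locus of the scheme $V(f)$. Suppose that both degrees
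of $f$ are positive and that $\Sigma(f)$ has codimension at least three in $Z$. Then
$V(f)$ is normal by Serre's criterion and connected because it is ample, so it is a
normal prime divisor. Notice also that $j_z$ maps the space of forms of bidegree
$(\alpha,\rho\beta)$ in $k[t,x_1^\rho,\dots,x_v^\rho]$ onto $k^u$, for all positive
$\alpha,\beta,\rho$.

\begin{Theorem}\label{sharp}
Let $d\ge2$ and $m\ge1$, and let $\nu$ be a power of $p$ with $q\le\nu\le q^{d-1}$.
Write $q^d/\nu=q^sr$ with $1\le r<q$. There is a homogeneous integral extension
$A\subset B$ of normal positively graded $k$-domains of dimension $d$, purely
inseparable of exponent $q$ and degree $\nu$, such that $A$ is standard graded and
Cohen-Macaulay, and
\[
a(A)=qm+r-1-s,\qquad a(B)=m-s\, .
\]
If $r=1$, then $B$ is standard graded and Cohen-Macaulay as well.
\end{Theorem}

\begin{proof}
We have $1\le s\le d-1$, and $s\le d-2$ if $r>1$.

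\smallskip\noindent{\it Case 1: $r=1$ and $s=1$.}
Here we imitate \cite[Proposition 3.2]{KPU}. Let $A$ be the coordinate ring of a smooth
hypersurface of degree $qm+d$ in $\PP^d$, so that $a(A)=qm-1$. Let $B$ consist of the
$q$th roots of the elements of the Veronese subring $A^{(q)}$. Then $B$ is a standard
graded normal Cohen-Macaulay domain containing $A$, and
$a(B)=\lfloor a(A)/q\rfloor=m-1$. The extension is purely inseparable of degree
$[\Quot(A^{(q)}):K^q]=q^{d-1}$. Its exponent is at most $q$, hence equal to $q$ by
\eqref{range}.

\smallskip

In the other two cases we use the morphism
\[
\pi:Z\longrightarrow Z,\qquad (t,x)\mapsto(t_1^q:\dots:t_u^q,\ x),
\]
which is a finite flat homeomorphism of degree $q^{u-1}$. Let $X\subset Z$ be an ample
prime divisor and write $\pi^*X=eY$ with $Y$ a prime divisor. Let $A$ be the coordinate
ring of $X$ with respect to $\cO(1,1)$, and let $B'$ be that of $Y$ with respect to
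$\pi^*\cO(1,1)=\cO(q,1)$. Then $A\subset B'$ is a homogeneous integral extension with
$(B')^q\subset A$. Its degree is $[k(Y):k(X)]=q^{u-1}/e$.

The exponent of this extension is exactly $q$. Indeed, the functions $t_i/t_u$ on $X$
have $q$th roots in $k(Y)$. If the exponent were smaller, they would be $p$th powers
in $K$, hence in $k(X)$. Then $\Omega_{k(X)/k}$ would be generated by the $v-1$
differentials of the $x_i/x_v$, although its dimension is $u+v-3\ge v$.

\smallskip\noindent{\it Case 2: $r=1$ and $s\ge2$.}
Set $v=s$, $u=d-s+2\ge3$, and $\alpha=qm+u-1$. Let $H$ be a general form of bidegree
$(\alpha,m)$ and define $G$ by $\pi^*G=H^q$. Then $G$ is a general form of bidegree
$(\alpha,qm)$ in $k[t,x_1^q,\dots,x_v^q]$. Since every $j_z$ is surjective on both
spaces of forms, $\Sigma(G)$ and $\Sigma(H)$ have codimension at least $u\ge3$. Hence
$X=V(G)$ and $Y=V(H)$ are normal prime divisors, and $\pi^*X=qY$. Put $B=B'$. The
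extension $A\subset B$ has degree $q^{u-2}=\nu$. Apply Lemma~\ref{diagonal} to $X$ with
$\gamma=1$ and to $Y$ with $\gamma=q$. It shows that both rings are Cohen-Macaulay,
hence normal, with $a(A)=qm-s$ and $a(B)=m-s$.

\smallskip\noindent{\it Case 3: $r>1$.}
Set $v=s+1$, $u=d-s+1\ge3$, $\alpha=qm+r+u-1$, and $c=q/r$. Notice that $p$ divides
$c$. Choose general forms
\begin{align*}
h_1,h_2&\in k[t,x_1^r,\dots,x_v^r]\quad\text{of bidegree }(1,r),\\
g_1,g_2&\in k[t,x_1^q,\dots,x_v^q]\quad\text{of bidegree }(\alpha-1,qm),
\end{align*}
and let $G=h_1g_1+h_2g_2$ and $X=V(G)$. For a fixed point $z$, consider $j_z(G)=0$ as a
condition on $(j_z(h_1),j_z(h_2),j_z(g_1),j_z(g_2))\in k^{4u}$. Where $h_1(z)\ne0$ it
determines $j_z(g_1)$ in terms of the other three vectors, so it has codimension $u$
there. The same holds where one of the other three forms is nonzero at $z$. The locus
where all four vanish at $z$ has codimension four. It follows that $\Sigma(G)$ has
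codimension at least three, and $X$ is a normal prime divisor of bidegree
$(\alpha,qm+r)$. By Lemma~\ref{diagonal} the ring $A$ is Cohen-Macaulay, hence normal,
and $a(A)=qm+r-1-s$.

Write $\pi^*h_i=\ell_i^r$ and $\pi^*g_i=H_i^q$. The $\ell_i$ have bidegree $(c,1)$, and
the $H_i$ are general forms of bidegree $(\alpha-1,m)$. Then $\pi^*G=H^r$, where
\[
H=\ell_1H_1^c+\ell_2H_2^c
\]
has bidegree $(c\alpha,cm+1)$. Thus the divisor of $H$ is $(e/r)Y$. The integer $e/r$
divides both $q^{u-1}$ and $cm+1$, so it equals one. Therefore $Y=V(H)$, and the
extension $A\subset B'$ has degree $q^{u-1}/r=\nu$. Let $B$ be the integral closure of
$B'$. Theorem~\ref{main}(2) gives $a(B)\ge m-s$. It remains to show that
$[\omega_B]_{-n}=0$ for $n>m-s$.

Let ${\mathcal C}\subset\cO_Y$ be the conductor of the normalization of $Y$. By
adjunction and Serre duality,
\[
[\omega_B]_{-n}\cong H^0(Y,{\mathcal C}\otimes{\mathcal N}),\qquad\text{where }\
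{\mathcal N}=\cO_Z(c\alpha-u-qn,\ cm-s-n)\, .
\]
Any element of this space lifts to a section $f\in H^0(Z,{\mathcal N})$, because
$H^1(Z,\cO(-u-qn,-v-n))=0$ by \eqref{kunneth}.

By Bertini's theorem $T=V(H_1,H_2)$ is smooth of codimension two, and $\ell_1$ vanishes
on no component of $T$. Let $Q$ be the local ring of $Z$ at a generic point of $T$.
After trivializing the line bundles, $H_1,H_2$ is a regular system of parameters of $Q$
and $\ell_1$ is a unit. Thus $H_1/H_2$ is integral over $Q/(H)$. As the image of $f$
lies in the conductor, for $1\le i\le c-1$ we have
\[
fH_1^i\in(H_2^i,H)Q=(H_2^i,H_1^c)Q\, .
\]
Therefore
\[
f\in\bigcap_{i=1}^{c-1}(H_1^{c-i},H_2^i)Q=(H_1,H_2)^{c-1}Q\, .
\]
Since $\cO_Z/\cI_T^{c-1}$ has no embedded points, $f$ is a section of
$\cI_T^{c-1}\otimes{\mathcal N}$. The Hilbert-Burch resolution of $\cI_T^{c-1}$ gives an
exact sequence
\[
0\to\cO(c-u-qn,\,-s-n)^{c-1}\to\cO(\alpha+c-1-u-qn,\,m-s-n)^{c}\to
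\cI_T^{c-1}\otimes{\mathcal N}\to0\, .
\]
The middle term has no sections because $n>m-s$. By \eqref{kunneth}, the left term can
have nonzero $H^1$ only if $s=1$ and $c-u-qn\ge0$. But $s=1$ forces $n\ge m\ge1$, and
then $c-u-qn<0$. We conclude that $f=0$.
\end{proof}

The examples with $\nu=q$ also give equality in Corollary~\ref{regularity}. A variation
shows that normality cannot replace the Cohen-Macaulay assumption there.

\begin{Remark}
Carry out the construction of Case 2 with $u=v=3$ and $m\ge4$, but with $\alpha=1$. The
divisors $X$ and $Y$ are again normal, of bidegrees $(1,\beta)$ with $\beta=qm$ and
$\beta=m$. By \eqref{kunneth} and \eqref{lc}, each of the two coordinate rings has
$H^1_\m=H^3_\m=0$, the module $H^2_\m$ is nonzero exactly in degrees $1,\dots,\beta-3$,
and $H^4_\m$ lives in negative degrees. Thus $A$ and $B$ are normal standard graded
domains with $\reg A=qm-1$ and $\reg B=m-1$. Hence $\reg A-1>q\,(\reg B-1)$.
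\end{Remark}

\bigskip

\section{Applications}

We turn to the descent of minimal multiplicity, first for graded rings and then for
local rings.

A standard graded domain $A$ over an algebraically closed field, or a Cohen-Macaulay
local ring $A$, has {\it minimal multiplicity} if $e(A)=\edim A-\dim A+1$. In the graded
case this holds if and only if $A$ is Cohen-Macaulay and $a(A)\le1-\dim A$ \cite{EG}.
Theorem~\ref{main}(1) shows that the last inequality always passes from $B$ to $A$. The
Cohen-Macaulay property of $A$ is a hypothesis in \cite[Corollary 5.2]{KPU}. It can be
deduced instead by the classical method of ladders of hyperplane sections, for which we
refer to \cite{Fu}.

\begin{Corollary}\label{minmult}
Let $A\subset B$ be a homogeneous integral extension of standard graded domains over an
algebraically closed field. If $A$ is normal and $B$ has minimal multiplicity, then $A$
has minimal multiplicity. In particular, $A$ is Cohen-Macaulay.
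\end{Corollary}

\begin{proof}
We may suppose that $d=\dim A\ge2$. Let
${\rm Proj}(A)=X_{d-1}\supset\dots\supset X_1$ be the successive sections by general
linear forms $x_1,\dots,x_{d-2}$. They are normal varieties \cite{Se}. Let $A'$ be the
homogeneous coordinate ring of the smooth curve $X_1$, and choose a minimal prime $\q$
of $(x_1,\dots,x_{d-2})B$ with $A'\subset B/\q$. Since $B$ is Cohen-Macaulay,
\[
a(B/\q)\le a(B/(x_1,\dots,x_{d-2}))=a(B)+d-2\le-1\, .
\]
Proposition~\ref{sep} or Theorem~\ref{main}(1) gives $a(A')\le-1$. Hence
$X_1\cong\PP^1$.

We show by induction that $h^0(X_i,\cO(1))=e(A)+i$, so that the complete linear system
embeds $X_i$ as a variety of minimal degree. This is clear for $i=1$, and for the
induction step it suffices to prove that $H^1(X_i,\cO)=0$.

For $i=2$, the curve $X_1$ lies in the smooth locus of $X_2$, and we view it on a
resolution $S$ of $X_2$. It is a smooth rational curve with $X_1^2>0$, so it is nef and
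$K_S\cdot X_1<0$. Thus $H^2(S,\cO_S)=0$, and the Picard scheme of $S$ is reduced. The
Albanese map contracts $X_1$, so it is constant by the Hodge index theorem. Therefore
$H^1(X_2,\cO)\subset H^1(S,\cO_S)=0$.

For $i\ge3$, the induction hypothesis and \cite{EG} give $H^1(X_{i-1},\cO(n))=0$ for all
$n$. Hence all the maps $H^1(X_i,\cO(n-1))\to H^1(X_i,\cO(n))$ are surjective. These
groups vanish for $n\ll0$ because $X_i$ is normal \cite[III.7.8]{Ha}, so they vanish for
all $n$.

Finally, $A_1=H^0(X_{d-1},\cO(1))$ since $A$ is normal. Thus $\edim A=e(A)+d-1$.
\end{proof}

Now let $(A,\m)\subset(B,\n)$ be a module finite extension of Noetherian local domains.
The counterpart of the assumption that both rings are standard graded is that $\m B$ be
a reduction of $\n$. Without it descent fails for trivial reasons, as the third Veronese
subring of $k[[x,y,z]]$ shows. We will use the following criterion \cite{Sa}: if $A$ is
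Cohen-Macaulay and $J$ is a parameter ideal that is a reduction of $\m$, then minimal
multiplicity is equivalent to $\m^2=J\m$, and also to $\m^2\subset J$.

\begin{Remark}\label{tame}
Suppose that $A$ is normal, $\m B$ is a reduction of $\n$, and the degree of the
extension is a unit in $A$. If $B$ is Cohen-Macaulay of minimal multiplicity, then so is
$A$. Indeed, we may assume that the residue fields are infinite. The trace makes $A$ a
direct summand of $B$, so $A$ is Cohen-Macaulay. If $J$ is a minimal reduction of $\m$,
then $JB$ is one of $\n$, and $\m^2\subset\n^2\cap A\subset JB\cap A=J$.
\end{Remark}

This covers all rings containing $\mathbb Q$. In positive characteristic, descent fails
in the smallest degree that the remark leaves open.

\begin{Theorem}\label{local}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a module
finite extension $(A,\m)\subset(B,\n)$ of degree $p$ between two dimensional normal local
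domains, essentially of finite type over $k$ and with residue field $k$, such that $\m B$
is a reduction of $\n$, the ring $B$ has minimal multiplicity, and $A$ does not.
\end{Theorem}

\begin{proof}
Set $n=(p+1)/2$ if $p$ is odd and $n=3$ if $p=2$, and let $N=np$. In the polynomial ring
$k[u,v]$ put $x=u^p$ and $y=v^p$. Let $V_j$ be the span of the monomials in $u,v$ of
degree congruent to $j$ modulo $N$. Let $U_j\subset V_{pj}$ be the span of the monomials
in $x,y$ of degree congruent to $j$ modulo $n$. These are free modules, of ranks $N$ and
$n$, over $P=k[u^N,v^N]=k[x^n,y^n]$. Write $J=(u^N,v^N)P$. We first construct finite free
$P$-algebras $A\subset B$, and localize at the end.

If $p$ is odd, set
\[
\phi=u^{p+2}+v^{p+2},\qquad g=x^{n-1}+y^p,\qquad h=\phi g\in V_2\, .
\]
Adjoin a square root $w$ of $h$ and put $z=\phi^{n-1}w$. The form $\phi^{n-1}$ has degree
$N-1$, and
\[
z^2=\phi^pg=(x^{p+2}+y^{p+2})(x^{n-1}+y^p)\in U_0\, .
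\]
Thus we obtain domains
\[
A=U_0\oplus U_0z\ \subset\ B=V_0\oplus V_{-1}w\, .
\]

If $p=2$, set
\[
\phi=u^3+v^3,\qquad g=x^2+y^5,\qquad h_1=\phi g\in V_1,\qquad h_2=u\in V_1,
\qquad h=h_1h_2\, .
\]
Adjoin a cube root $w_1$ of $h_1^2h_2$ and put $w_2=w_1^2/h_1$, so that
\[
w_1^2=h_1w_2,\qquad w_2^2=h_2w_1,\qquad w_1w_2=h_1h_2\, .
\]
The elements $z_1=uw_1$ and $z_2=\phi w_2$ satisfy the same relations, with $h_1,h_2$
replaced by the elements $f_1=xg$ and $f_2=x^3+y^3$ of $U_0$. Since $uU_2$ and $\phi U_1$
lie in $V_5=V_{-1}$, we obtain domains
\[
A=U_0\oplus U_2z_1\oplus U_1z_2\ \subset\ B=V_0\oplus V_{-1}w_1\oplus V_{-1}w_2\, .
\]

In both cases $A$ and $B$ are Cohen-Macaulay, and comparing ranks over $P$ shows that the
extension has degree $p$.

To prove normality we use a standard fact about a regular factorial $k$-algebra $R$. If
$p\ne2$ and $b\in R$ is squarefree, then $R\oplus R\theta$ with $\theta^2=b$ is normal. If
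$p\ne3$ and $b_1b_2\in R$ is squarefree, then $R\oplus R\theta_1\oplus R\theta_2$ with
$\theta_1^2=b_1\theta_2$, $\theta_2^2=b_2\theta_1$, $\theta_1\theta_2=b_1b_2$ is normal.
Indeed, over a height one prime of $R$ these free algebras are either \'etale or defined by
an Eisenstein equation.

The polynomials $z^2$ and $f_1f_2$ are squarefree in $k[x,y]$. Hence $k[x,y,z]$,
respectively $k[x,y,z_1,z_2]$, is normal. The ring $A$ is its degree zero part for the
${\mathbb Z}/n$-grading in which $x,y$ have degree $1$ and $z,z_1,z_2$ have degrees
$0,1,2$. So $A$ is normal.

Since $B$ is Cohen-Macaulay, it suffices to check its normality after inverting $u^N$ or
$v^N$. One has $V_0[u^{-N}]=k[\xi^{\pm1},\tau]$ with $\xi=u^N$ and $\tau=v/u$, and over
this ring $V_{-1}[u^{-N}]$ is generated by $u^{-1}$. Thus $B[u^{-N}]$ is an algebra of the
above type, with $b$, respectively $b_1b_2$, equal to $h/u^2$. The same applies to
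$B[v^{-N}]$ and $h/v^2$, now with $\xi=v^N$ and $\tau=u/v$. In these coordinates the
elements in question are
\[
\begin{array}{c|c|c}
 & h/u^2 & h/v^2\\ \hline
\rule{0pt}{14pt}p\text{ odd} & \xi(1+\tau^{p+2})(1+\xi\tau^{p^2}) &
\xi(1+\tau^{p+2})(\xi+\tau^{p(n-1)})\\[2pt]
p=2 & \xi(1+\tau^3)(1+\xi\tau^{10}) & \xi\tau(1+\tau^3)(\xi+\tau^4)
\end{array}
\]
All four are squarefree in $k[\xi^{\pm1},\tau]$. Therefore $B$ is normal.

Let $\n$ be the maximal ideal of $B$ spanned by the nonconstant monomials of $V_0$ and the
remaining summands. A product of two elements of $\n$ is a linear combination of monomials
of $V_0$ of degree at least $2N$ and of terms $\mu w$ or $\mu w_i$, where $\mu\in V_{-1}$
is a monomial of degree at least $2N-1$. Every monomial of degree at least $2N-1$ is
divisible by $u^N$ or $v^N$. Hence
\[
\n^2=J\n\, .
\]
In particular, $\n$ is the only prime of $B$ over $\m=\n\cap A$. After localizing at $\m$
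we obtain a module finite extension of local rings in which $B$ has minimal multiplicity
and $\m B\supset JB$ is a reduction of $\n$.

As the extension is integral, $JA$ is a reduction of $\m$. However, $\m^2$ contains the
element $(x^{n-1}y)\cdot z$ if $p$ is odd, and the element $(x^2y)\cdot(yz_2)$ if $p=2$.
Neither $x^{n-1}y$ nor $x^2y^2$ lies in the respective ideal $(x^n,y^n)$ of $k[x,y]$. By
the direct sum decomposition of $A$, these elements are not in $JA$. Thus $A$ does not have
minimal multiplicity.
\end{proof}

Adjoining variables to both rings and localizing gives examples of the same kind in every
dimension at least two. We have not treated local rings of mixed characteristic beyond
Remark~\ref{tame}.

\bigskip

\end{document}
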